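# A short proof of rapid mixing for colorings of triangle-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Galanis, Štefankovič and Vigoda proved that the Glauber dynamics for $q$-colorings of a triangle-free graph of maximum degree $\Delta$ mixes in time $n^{c(\alpha)}$ when $q\ge\alpha\Delta+1$ and $\alpha>\alpha^*\approx1.763$. We give a short, self-contained proof of a stronger statement: for every $\Delta$ and every $q\ge\frac74\Delta+1$, the spectral gap is at least $1/(21n)$ and the mixing time is at most $45n^2$. The proof expands the square of the generator and bounds the cross terms with one explicit weight function.

## 1. Introduction

Let $G$ be a graph on $n$ vertices, let $q\ge3$, and let $\Omega$ be the set of proper $q$-colorings of $G$. A color is *available* at a vertex if no neighbor has it. A step of the *Glauber dynamics* picks a uniformly random vertex and gives it a uniformly random available color. The *mixing time* is the number of steps needed, from the worst start, to come within total variation distance $1/4$ of the uniform distribution on $\Omega$. Let $\alpha^*\approx1.763$ solve $x=e^{1/x}$.

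**Theorem A** (Chen, Galanis, Štefankovič and Vigoda [CGŠV]). *For every $\alpha>\alpha^*$ there is $c=c(\alpha)$ such that, for every triangle-free graph of maximum degree $\Delta$ and every $q\ge\alpha\Delta+1$, the mixing time is at most $n^c$.*

We prove the following.

**Theorem 1.** *Let $\Delta\ge1$ be an integer, let $G$ be triangle-free with maximum degree at most $\Delta$, and let $q\ge\frac74\Delta+1$. Then the Glauber dynamics has spectral gap at least $1/(21n)$ and mixing time at most $45n^2$.*

Since $7/4<\alpha^*$, this gives Theorem A with $c=8$ for every $\alpha$. Indeed, $45n^2\le n^8$ for $n\ge2$, and one step suffices for $n=1$. Edgeless graphs are covered by taking $\Delta=1$.

### Previous results

On general graphs, coupling arguments give rapid mixing for $q>2\Delta$ [J], for $q>11\Delta/6$ [V], and for $q\ge1.809\Delta$ when $\Delta\ge125$ [CV]. On triangle-free graphs, Hayes and Vigoda [HV] reached $\alpha^*$ under the assumption $\Delta=\Omega(\log n)$.

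The degree assumption was removed in [CGŠV] and, independently, by Feng, Guo, Yin and Zhang [FGYZ]. Those proofs have three parts:

- a bound on marginal probabilities, following [GMP];
- a recursion for influences over list-coloring instances, following [GKM];
- the local-to-global theorem for high-dimensional expanders [AL].

Further local-to-global arguments gave mixing time $O(n\log n)$ for bounded $\Delta$ [CLV]. For all $\Delta$ they gave spectral gap $n^{-1-o(1)}$ [JPV], and then $\Omega_\alpha(1/n)$ [CF].

In 2026 the Bochner method produced better thresholds for sufficiently large $\Delta$. Chen and Liu [CL] reach $(1+\delta)\Delta$ on graphs of girth at least five. On general graphs, Li and Oveis Gharan [LO] reach about $1.7408\Delta$, through an inequality for whole neighborhoods. Yang [Y] reaches $(1+1/e+\delta)\Delta$, using a resolvent construction and the spectral gap theorem for the hard-core model [CFYZ]. Because these results require large $\Delta$, they do not by themselves give Theorem A.

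### What is new

The main contribution is the proof. It consists of two elementary lemmas, one for adjacent pairs of vertices and one for non-adjacent pairs, which are then added. It needs none of the three parts listed above, no coupling, and no outside mixing theorem. All values of $\Delta$ and $q$ are handled by the same calculation.

To our knowledge, the range $q\ge\frac74\Delta+1$ for *every* $\Delta$, with absolute constants, is also new. We do not improve the large-degree thresholds of [LO, Y] or the bounded-degree $O(n\log n)$ bound of [CLV].

Several ideas are borrowed. Bounding a spectral gap by squaring the generator is the Bochner–Bakry–Émery method [BE, BCDP, GJM+]. Treating the edge terms one color at a time appears in [H, LO, Y], and terms at distance two are used in [CL, LO]. Viewing one color class as a hard-core model is the central idea of [Y]. Our weight is modeled on the path-coupling metric of Luby and Vigoda [LV] for that model.

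## 2. Setup

Assume the hypotheses of Theorem 1. Write $u\sim v$ for adjacent vertices and $w\not\sim v$ for *distinct* non-adjacent vertices. Put
$$
\lambda=\frac1{q-\Delta+1},\qquad \eta=\frac{1-\lambda}{2(1-2\lambda)},\qquad \theta=\frac43(1-2\lambda).
$$
The hypothesis on $q$ says that $\Delta\lambda\le\theta$. It also gives $q\ge\Delta+2$, so $\lambda\le1/3$ and $0<\eta\le1$.

**The goal.** For functions on $\Omega$, let $\langle f,g\rangle=\sum_{\sigma}f(\sigma)g(\sigma)$. Let $P_v$ be the transition matrix of an update at $v$. It averages over each class of colorings that agree off $v$, so $P_v$ and $D_v=I-P_v$ are orthogonal projections. With $D=\sum_vD_v$, the Glauber dynamics has transition matrix $P=I-D/n$.

Fix $f:\Omega\to\mathbb R$ and put $g_v=D_vf$. Then
$$
\langle f,Df\rangle=\sum_v\|g_v\|^2,\qquad 
\|Df\|^2=\sum_v\|g_v\|^2+\sum_v\sum_{u\ne v}\langle g_u,g_v\rangle .
$$
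We will prove that
$$
\sum_v\sum_{u\ne v}\langle g_u,g_v\rangle\ \ge\ -\frac{20}{21}\sum_v\|g_v\|^2. \tag{1}
$$
This says that $\|Df\|^2\ge\frac1{21}\langle f,Df\rangle$. Taking $f$ to be an eigenvector shows that every positive eigenvalue of $D$ is at least $1/21$.

**The weights.** Given $\sigma\in\Omega$ and $u\sim v$, let
$$
L_{uv}=[q]\setminus\{\sigma_w: w\sim u,\ w\ne v\}
$$
be the set of colors available at $u$ when $v$ is ignored. It has at least $1/\lambda$ elements. For a color $c$ define
$$
p_{uv}(c)=\frac{\mathbf 1[c\in L_{uv}]}{|L_{uv}|}\le\lambda,
\qquad
\psi_v(c)=1+\sum_{u\sim v}p_{uv}(c).
$$
Since $G$ is triangle-free, these quantities depend only on $c$ and on the colors at distance exactly two from $v$.

*Convention.* In a term that contains $g_v(\sigma)^2$, all weights written without an argument are evaluated at the coloring $\sigma$ and the color $c=\sigma_v$. This includes $\psi_u$.

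The weights enter through the inequalities
$$
(s-t)\Big(\frac{x^2}s-\frac{y^2}t\Big)\ \le\ (x-y)^2\ \le\ (s+t)\Big(\frac{x^2}s+\frac{y^2}t\Big)
\qquad(s,t>0), \tag{2}
$$
both of which follow from $2|xy|\le\frac ts x^2+\frac st y^2$. The upper bound will split the cost of an edge between its two ends, charging $v$ an amount that involves $\psi_u$. The lower bound will recover the $\psi_u$ part from the non-adjacent pairs.

## 3. Adjacent pairs

**Lemma 2.**
$$
\sum_v\sum_{u\sim v}\langle g_u,g_v\rangle\ \ge\ -\eta\sum_v\sum_\sigma\frac{g_v(\sigma)^2}{\psi_v}\sum_{u\sim v}p_{uv}\,(\psi_u+\psi_v).
$$

*Proof.* Fix an edge $uv$ and the colors of all other vertices. This fixes the sets $A=L_{vu}$ and $B=L_{uv}$, and the numbers $\psi_u(c)$ and $\psi_v(c)$ for each $c$. Put $a=|A|$, $b=|B|$ and
$$
\kappa=1-\frac1a-\frac1b\ \ge\ 1-2\lambda>0.
$$

The colorings in question are the pairs $(\sigma_v,\sigma_u)=(x,y)\in A\times B$ with $x\ne y$. Write the values of $g_v$ and $g_u$ in two $A\times B$ matrices $g$ and $h$, with zeros in the *diagonal* cells $(c,c)$. We use the entrywise inner product, and $c$ ranges over $A\cap B$. Let $\bar g_c$ be the mean of the $b$ entries in row $c$ of $g$, and $\bar h_c$ the mean of the $a$ entries in column $c$ of $h$. We first show that
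$$
-2\langle g,h\rangle\le\frac1{2\kappa}\sum_c(\bar g_c-\bar h_c)^2. \tag{3}
$$

Let $R$ replace each entry of a matrix by the mean of its row, and let $C$ do the same for columns. These are commuting orthogonal projections. Hence $\Pi=(I-R)(I-C)$ is an orthogonal projection, and $\Pi\succeq I-R-C$.

Since $P_vg_v=P_ug_u=0$, we have $Cg=Rh=0$. Thus $\Pi g=g-Rg$ and $\Pi h=h-Ch$, and
$$
\langle\Pi g,\Pi h\rangle=\langle g-Rg,h\rangle=\langle g,h\rangle .
$$
So the matrix $Z=\Pi g-\Pi h$ satisfies
$$
-4\langle g,h\rangle\le\|Z\|^2,\qquad Z(c,c)=\bar h_c-\bar g_c .
$$

Off the diagonal, $g-h=P_uf-P_vf$ is a function of $x$ minus a function of $y$. The projection $\Pi$ annihilates every matrix that depends only on $x$ or only on $y$. Therefore $Z=\Pi d$ for some matrix $d$ supported on the diagonal. Since $d$ has at most one nonzero entry in each row and column,
$$
\|Z\|^2=\langle d,Z\rangle=\langle d,\Pi d\rangle\ \ge\ \|d\|^2-\|Rd\|^2-\|Cd\|^2=\kappa\|d\|^2 .
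$$
Consequently
$$
\|Z\|^2=2\langle d,Z\rangle-\|Z\|^2
\le\sum_c\big(2d(c,c)Z(c,c)-\kappa\, d(c,c)^2\big)
\le\frac1\kappa\sum_cZ(c,c)^2,
$$
which proves (3).

Row $c$ of $g$ has at most $b-1$ nonzero entries, so Cauchy–Schwarz gives
$$
\frac{\bar g_c^{\,2}}{2\kappa}\le\frac{1-1/b}{2\kappa}\cdot\frac1b\sum_yg(c,y)^2\le\eta\,p_{uv}(c)\sum_yg(c,y)^2 .
$$
Here we used $p_{uv}(c)=1/b$ and $\frac{1-1/b}{\kappa}=1+\frac{1/a}{\kappa}\le1+\frac\lambda{1-2\lambda}=2\eta$. The symmetric bound holds for $\bar h_c$.

Now apply the upper bound in (2) to each term of (3), with $s=\psi_v(c)$ and $t=\psi_u(c)$:
$$
-2\langle g,h\rangle\le\eta\sum_c\big(\psi_u(c)+\psi_v(c)\big)
\bigg(\frac{p_{uv}(c)}{\psi_v(c)}\sum_yg(c,y)^2+\frac{p_{vu}(c)}{\psi_u(c)}\sum_xh(x,c)^2\bigg).
$$
Summing over the colors of the other vertices, and then over all edges, gives the lemma. ∎

## 4. Non-adjacent pairs

**Lemma 3.** *For every vertex $v$,*
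$$
\sum_{w\not\sim v}\langle g_w,g_v\rangle\ \ge\ \eta\sum_\sigma\frac{g_v(\sigma)^2}{\psi_v}\Big(\sum_{u\sim v}p_{uv}\,(\psi_u-\lambda)-\theta\Big).
$$

*Proof.* If $w\not\sim v$, the projections $D_v$ and $D_w$ commute. Hence
$$
\langle g_w,g_v\rangle=\langle g_v,D_wg_v\rangle=\frac12\sum_{\sigma,\tau}P_w(\sigma,\tau)\big(g_v(\sigma)-g_v(\tau)\big)^2 .
$$
We keep only the moves in which $w$ gains or loses the color of $v$. That is, put $Q(\sigma,\tau)=P_w(\sigma,\tau)$ if $\sigma$ and $\tau$ differ at exactly one vertex $w$, with $w\not\sim v$ and $\sigma_v\in\{\sigma_w,\tau_w\}$. Put $Q(\sigma,\tau)=0$ otherwise. The matrix $Q$ is symmetric.

Write $\psi_v^\sigma$ and $p_{uv}^\sigma$ for the weights at the coloring $\sigma$ and the color $\sigma_v$. Using $\eta\le1$, and then the lower bound in (2) with $s=\psi_v^\sigma$ and $t=\psi_v^\tau$, we get
$$
\sum_{w\not\sim v}\langle g_w,g_v\rangle
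\ \ge\ \frac\eta2\sum_{\sigma,\tau}Q(\sigma,\tau)\big(g_v(\sigma)-g_v(\tau)\big)^2
\ \ge\ \eta\sum_\sigma\frac{g_v(\sigma)^2}{\psi_v^\sigma}\sum_\tau Q(\sigma,\tau)\big(\psi_v^\sigma-\psi_v^\tau\big).
$$
Fix $\sigma$ and put $c=\sigma_v$. Since $\psi_v=1+\sum_{u\sim v}p_{uv}$ and $\Delta\lambda\le\theta$, it suffices to show for each $u\sim v$ that
$$
\sum_\tau Q(\sigma,\tau)\big(p_{uv}^\sigma-p_{uv}^\tau\big)\ \ge\ p_{uv}^\sigma\,\big(\psi_u(c)-\lambda\big)-\lambda . \tag{4}
$$
Let $W$ be the set of neighbors of $u$ other than $v$. Only moves at vertices of $W$ contribute to (4). Every $w\in W$ satisfies $w\not\sim v$, because $G$ is triangle-free.

*Case 1: some $w\in W$ has color $c$.* Then $p_{uv}^\sigma=0$, and $p_{uv}^\tau=0$ unless the move recolors this $w$. The moves at $w$ have total probability at most $1$, and $p_{uv}^\tau\le\lambda$. So the left side of (4) is at least $-\lambda$, as required.

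*Case 2: no vertex of $W$ has color $c$.* Then a kept move at $w\in W$ gives $w$ the color $c$, which makes $p_{uv}^\tau=0$. The set of colors available at $w$ is $L_{wu}\setminus\{\sigma_u\}$, and $\sigma_u\ne c$. So an update at $w$ chooses $c$ with probability at least $p_{wu}(c)$. The left side of (4) is therefore at least
$$
p_{uv}^\sigma\sum_{w\in W}p_{wu}(c)
=p_{uv}^\sigma\big(\psi_u(c)-p_{vu}(c)\big)-p_{uv}^\sigma
\ \ge\ p_{uv}^\sigma\big(\psi_u(c)-\lambda\big)-\lambda .
$$
This proves (4) and the lemma. ∎

## 5. Proof of Theorem 1

**Proof of (1).** Sum Lemma 3 over $v$ and add Lemma 2. The terms $p_{uv}\psi_u$ cancel. Writing $m=\sum_{u\sim v}p_{uv}=\psi_v-1$, we obtain
$$
\sum_v\sum_{u\ne v}\langle g_u,g_v\rangle\ \ge\ -\sum_v\sum_\sigma g_v(\sigma)^2\cdot\eta\Big(m+\frac{\theta+\lambda m}{1+m}\Big).
$$
Since $0\le m\le\Delta\lambda\le\theta$,
$$
m+\frac{\theta+\lambda m}{1+m}
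=m+\frac{\theta-m}{1+m}+\frac{(1+\lambda)m}{1+m}
\le\theta+\frac{(1+\lambda)\theta}{1+\theta}.
$$
Substituting $\eta\theta=\frac23(1-\lambda)$ and $1+\theta=\frac13(7-8\lambda)$ gives
$$
\eta\theta\Big(1+\frac{1+\lambda}{1+\theta}\Big)
=\frac{20}{21}\cdot\frac{(1-\lambda)(1-\lambda/2)}{1-8\lambda/7}\le\frac{20}{21},
$$
because $(1-\lambda)(1-\lambda/2)\le1-4\lambda/3$ for $0\le\lambda\le1/3$. This proves (1). The remaining steps are standard, and we include them for completeness.

**The spectral gap.** The chain is irreducible because $q\ge\Delta+2$. To reach a coloring $\tau$, treat the vertices one at a time. At $v$, first move every neighbor that has color $\tau_v$ to another available color, and then give $v$ the color $\tau_v$. No vertex already treated is moved, since $\tau$ is proper.

So the kernel of $D$ consists of the constants, and by (1) all other eigenvalues of $D$ are at least $1/21$. Also $P=\frac1n\sum_vP_v$ is positive semidefinite. Hence, on functions of sum zero, the eigenvalues of $P$ lie in $[0,1-\frac1{21n}]$.

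**The mixing time.** Run the chain for $3n^2$ steps from any start. The probability that some vertex is never picked is at most $ne^{-3n}<1/8$. Condition on any sequence of picks that includes every vertex, and let $\nu$ be the law of the resulting coloring.

For that coloring to equal $\sigma$, the last update at each $v$ must choose $\sigma_v$. Given the past, each such choice has probability at most $1/(q-\Delta)$. Thus $\nu(\sigma)\le(q-\Delta)^{-n}$. If $\mu$ is the uniform distribution on $\Omega$, it follows that
$$
\|\nu-\mu\|^2\le\|\nu\|^2\le(q-\Delta)^{-n}.
$$
We have $|\Omega|\le q^n$ and $q/(q-\Delta)\le7/3<e$. After $t=42n^2$ further steps, Cauchy–Schwarz gives
$$
\|\nu P^t-\mu\|_{\mathrm{TV}}
\le\tfrac12|\Omega|^{1/2}e^{-t/(21n)}\|\nu-\mu\|
\le\tfrac12e^{n/2-2n}<\tfrac18 .
$$
So after $45n^2$ steps in all, the distance to $\mu$ is less than $1/4$. ∎
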